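\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
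\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\title{The Lefschetz theorem for log Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a log Fano manifold of pseudoindex $\iota$ with nonzero boundary. We show that $\pi_i(X,D)=0$ for $i\leq\iota$, although $D$ need not be nef. We also determine $\pi_{\iota+1}(X,D)$: it is $0$, $\Z/2\Z$ or $\Z$, and it is nonzero exactly for three kinds of fibrations. This extends Fujita's injectivity theorem for Picard groups to all degrees, and shows that $\Pic(X)\simeq\Pic(D)$ if $\iota\geq 3$. The vanishing comes from a sharp theorem on non-klt loci of log Fano pairs with arbitrary singularities.
\end{abstract}

\maketitle

\section{Introduction}

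Let $D$ be a reduced simple normal crossing divisor on a complex projective manifold $X$. If $-(K_X+D)$ is ample, then $(X,D)$ is called a \emph{log Fano manifold}, and the least degree of $-(K_X+D)$ on a rational curve is its \emph{pseudoindex} $\iota$. The divisor $D$ need not be nef, so the Lefschetz hyperplane theorem does not apply to it. Nevertheless, K.~Fujita proved the following.

\begin{thm}[{\cite[Theorem 3.8]{Fuj}}]\label{fujita}
For a log Fano manifold $(X,D)$ with $D\neq0$, the map $\Pic(X)\to\Pic(D)$ is injective unless $X$ is a $\pr^1$-bundle having $D$ as a section. In particular it is injective if $\iota\geq2$.
\end{thm}

He used this to reduce the log version of the generalized Mukai conjecture to the usual one. A proof of the latter has recently appeared in the preprint \cite{OAI}, which we do not use.

In topological terms, Theorem \ref{fujita} says that $H^2(X,D;\Z)=0$ if $\iota\geq2$, and it lists the exceptions for $\iota=1$. We prove both halves of this statement for every $\iota$, and for homotopy groups. We write $Q^m$ for a smooth quadric of dimension $m$. A morphism to $Y$ is \emph{smooth in codimension one} if it is smooth over the complement of a closed subset of codimension $\geq2$ in $Y$.

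\begin{thm}[= Theorem \ref{main}]\label{main_intro}
Let $(X,D)$ be a log Fano manifold of pseudoindex $\iota$ with $D\neq0$. Then
\[
\pi_i(X,D)=0\qquad\text{for all } i\leq\iota.
\]
Moreover, $\pi_{\iota+1}(X,D)\neq0$ if and only if one of the following holds.
\begin{enumerate}
\item $X$ is a $\pr^1$-bundle having $D$ as a section $($so $\iota=1)$.
\item There is a contraction $g\colon X\to Y$ of an extremal ray such that $g|_D$ is smooth in codimension one and, for a general fiber $F$, the pair $(F,D|_F)$ is $(\pr^{\iota+1},Q^\iota)$ or $(Q^{\iota+1},Q^\iota)$.
\end{enumerate}
In these cases $\pi_{\iota+1}(X,D)$ is $\Z$ or $\Z/2\Z$.
\end{thm}

Theorem \ref{main} also says which of the two groups occurs. The pair $(\pr^{\iota+1},Q^\iota)$ shows that the range $i\leq\iota$ is optimal for every $\iota$. For Picard groups we recover Theorem \ref{fujita} and obtain the surjectivity half of the Grothendieck--Lefschetz theorem.

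\begin{corollary}[see Corollary \ref{pic}]
Let $(X,D)$ be as above.
\begin{enumerate}
\item If $\iota\geq3$, then $\Pic(X)\to\Pic(W)$ is bijective for $W=D$, and for every nonempty union or intersection $W$ of components of $D$.
\item If $\iota=2$, then $\Pic(X)\to\Pic(D)$ is bijective except in case $(2)$ of Theorem \ref{main_intro}, where it is injective with cokernel $\Z$.
\end{enumerate}
\end{corollary}

The homological vanishing needs no assumption on the singularities along the boundary, and it holds over any base.

\begin{thm}[see Theorem \ref{vanishing}]\label{van_intro}
Let $(X,\Delta)$ be a pair with non-klt locus $Z$, let $f\colon X\to S$ be a projective morphism with $f_*\sO_X=\sO_S$, and let $k\in\Z_{>0}$. Assume that $-(K_X+\Delta)$ is $f$-ample and has degree $>k-1$ on every rational curve contracted by $f$. If $X\setminus Z$ is smooth, then
\[
H_i(X_s,Z_s;\Z)=0\qquad\text{for all } i\leq k \text{ and } s\in f(Z).
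\]
For arbitrary $X\setminus Z$, the corresponding vanishing holds for the rational intersection complex.
\end{thm}

The case $k=1$ contains the Koll\'ar--Shokurov connectedness theorem for $f$-ample $-(K_X+\Delta)$. Apart from that theorem and Theorem \ref{fujita}, the closest earlier result is the simple connectedness theorem of Fujino and Liu \cite{FL}. We use it to pass from homology to homotopy.

As in \cite{Fuj}, which follows Casagrande \cite{Cas1,Cas2}, we run a $(-D)$-minimal model program (\emph{MMP}). Programs of this kind are also used to study the topology of boundaries in \cite{KX,FS}. On the final Mori fiber space the boundary is relatively ample, and Artin's vanishing theorem applies. The difficulty is that the birational steps could change $H^i(X,D)$. In Section \ref{ideals} we bound the codimension of the indeterminacy locus of the map back to $X$, and we describe the singularities when the bound is attained. This rests on the optimal bend-and-break of Jovinelly, Lehmann and Riedl \cite{JLR} and on its sequel \cite{FJLR}. The idea of playing the length of an extremal ray against a nef divisor of large degree is taken from Birkar and Zhang \cite{BZ}.

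\bigskip

\noindent\textbf{Notation and terminology.}
We work over $\C$. Varieties are irreducible and quasi-projective, except for snc Fano varieties. Sheaf cohomology and convergence refer to the classical topology. For the MMP we follow \cite{KM,Kol13}.

A \emph{pair} $(V,B)$ is a normal variety with an effective $\Q$-divisor such that $K_V+B$ is $\Q$-Cartier. We write $a(v;V,B)$ for the log discrepancy of a divisorial valuation $v$, and $\Nklt$, $\Nlc$ for the non-klt and non-lc loci. For a nonzero ideal $\fb\subset\sO_V$ and $\lambda\in\Q_{>0}$, the triple $(V,B,\fb^\lambda)$ is \emph{lc} if $a(v;V,B)\geq\lambda v(\fb)$ for all $v$. In set-theoretic formulas a divisor stands for its support.

Coefficients are taken in a field $\Lambda$ unless indicated. For a variety $U$ we put $\sK_U:=IC_U(\Lambda)[-\dim U]$. Thus $IH^i(U)=H^i(U,\sK_U)$, and $\sK_U=\Lambda_U$ if $U$ is smooth. If $U$ is open in $V$, then $\sK_{U\subset V}$ is the extension of $\sK_U$ by zero. Local cohomology sheaves are denoted by $\sH^i_\Sigma$.

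\section{Log Fano pairs}

This section collects the results that we quote.

\begin{definition}[{see \cite[Section 2]{Fuj}}]
An \emph{snc Fano variety} is a connected projective simple normal crossing scheme $\sX$ with $\omega_\sX^\vee$ ample. Its \emph{pseudoindex} is the least degree of $\omega_\sX^\vee$ on a rational curve.
\end{definition}

Take a component of an snc Fano variety, or of the boundary of a log Fano manifold, together with its intersection with the other components. By adjunction this is a log Fano manifold (or a point), and the pseudoindex does not drop.

\begin{thm}\label{curves}
\begin{enumerate}
\item \textup{(\cite{JLR}, \cite[Corollary 2.3]{FJLR})} Let $(W,B)$ be an lc pair, projective over a variety, and let $R$ be a relative $(K_W+B)$-negative extremal ray. Let $F$ be a positive-dimensional component of a fiber of its contraction. Then $R$ is spanned by a rational curve $C$ with $-(K_W+B)\cdot C\leq\dim F+1$.
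\item \textup{(\cite[Corollary 1.3]{FJLR})} Let $(F,B)$ be a projective lc pair of dimension $d\geq1$. If $-(K_F+B)$ is ample and has degree $>d$ on all rational curves, then $F\simeq\pr^d$ and $\deg B<1$.
\item \textup{(\cite{CMSB,DH})} A Fano manifold of dimension $d$ on which all rational curves have anticanonical degree $\geq d$ is $\pr^d$ or $Q^d$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{FH}}]\label{dlt}
For any pair $(X,\Delta)$ there is a projective birational morphism $h\colon X'\to X$, with $X'$ $\Q$-factorial, which has the following properties. Write $K_{X'}+\Delta'=h^*(K_X+\Delta)$, and let $B'$ be obtained from $\Delta'$ by lowering all coefficients $>1$ to $1$. Then $(X',B')$ is dlt, every $h$-exceptional divisor lies in $\rd{B'}$, and
\[
\rd{B'}=h^{-1}(\Nklt(X,\Delta)),\qquad \Supp(\Delta'-B')=h^{-1}(\Nlc(X,\Delta)).
\]
\end{thm}

The morphism $h$ is small over the klt locus. Hence it is an isomorphism over that locus when the latter is $\Q$-factorial.

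\begin{thm}[{\cite[Theorem 1.8]{Bir}}]\label{birkar}
Let $W\to V$ be a projective birational morphism of normal varieties, and let $(W,\Gamma)$ be a $\Q$-factorial dlt pair. Assume that $K_W+\Gamma\sim_{\Q,V}E$ with $E$ effective and exceptional. Then a $(K_W+\Gamma)$-MMP over $V$ with scaling of an ample divisor terminates and contracts $E$.
\end{thm}

\begin{thm}[\cite{FL}]\label{simply}
If $(X,\Delta)$ is a projective lc pair with $-(K_X+\Delta)$ ample, then $X$ and every nonempty union of lc centers are connected and simply connected.
\end{thm}

We use Artin's vanishing theorem in the form below. The cases $g=\mathrm{id}$ and $\Sigma=Y$ are allowed.

\begin{lemma}\label{artin}
Let $g\colon V\to Y$ be a projective morphism, let $U\subset V$ be the complement of an effective $g$-ample $\Q$-Cartier divisor, and put $\sG:=Rg_*\sK_{U\subset V}$. Let $\Sigma\subset Y$ be Zariski closed and put $e:=\dim V-\dim\Sigma$. Then $\sH^i_\Sigma(\sG)=0$ for $i<e$. Moreover, no nonzero local section of $\sH^e_\Sigma(\sG)$ is supported in a Zariski closed subset of dimension $<\dim\Sigma$.
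\end{lemma}

\begin{proof}
The morphism $U\to Y$ is affine, so $\sG[\dim V]\in{}^pD^{\geq0}(Y)$ by \cite[4.1.2]{BBD}. The exceptional restriction to $\Sigma$ preserves ${}^pD^{\geq0}$, and ${}^pD^{\geq0}(\Sigma)\subset D^{\geq-\dim\Sigma}(\Sigma)$. This gives the first assertion. It follows that the sections of $\sH^e_\Sigma(\sG)$ supported in $\Sigma'\subset\Sigma$ form the sheaf $\sH^e_{\Sigma'}(\sG)$, which is zero if $\dim\Sigma'<\dim\Sigma$.
\end{proof}

\section{Base ideals of large length}\label{ideals}

Throughout this section $k$ is a positive integer.

\begin{definition}
Let $\Gamma\to V$ be the blow-up of a nonzero ideal $\fb\subset\sO_V$. The \emph{length} $l(\fb)$ is the least degree of the invertible sheaf $\fb\sO_\Gamma$ on a rational curve contracted by $\Gamma\to V$. It is $\infty$ if there is no such curve.
\end{definition}

If $T\to V$ is a morphism with $\fb\sO_T\neq0$, then the blow-up of $\fb\sO_T$ embeds in $T\times_V\Gamma$. Hence
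\[
l(\fb\sO_T)\geq l(\fb).
\]
We use this freely for restrictions, covers and modifications. The definition, this inequality and the next lemma also apply to complex analytic spaces.

\begin{lemma}\label{order}
Let $V$ be smooth, and let $A$ be a component of the zero locus of $\fb$ of codimension $\geq2$. Then $l(\fb)\leq\ord_A\fb$.
\end{lemma}

\begin{proof}
Restrict $\fb$ to a general smooth surface germ through a general point of $A$. The restricted ideal has an isolated zero of order $\ord_A\fb$. Make it invertible by blowing up the zeros of its successive weak transforms. The orders of these zeros do not increase, and the degree on the last exceptional curve is the order of the last zero.
\end{proof}

\begin{proposition}\label{klt}
Let $(V,B,\fb^\lambda)$ be an lc triple of dimension $d\geq2$ such that the zero locus of $\fb$ is a point $p$. Assume that $\lambda\, l(\fb)>d-1$. Then $(V,B)$ is klt near $p$. If $d\geq3$, then every deformation of the analytic germ $(V,p)$ is trivial.
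\end{proposition}

\begin{proof}
We may assume that $V$ is affine. After decreasing $\lambda$ slightly, we have $a(v;V,B)>\lambda v(\fb)$ for all $v$ centered at $p$. Take a log resolution $W\to V$ of the triple and write $\fb\sO_W=\sO_W(-G)$. Let $B_W$ be the strict transform of $B$ plus the reduced exceptional divisor. Choose a general effective $\Theta\sim_\Q-\lambda G$ such that $(W,B_W+\Theta)$ is dlt. Then
\[
K_W+B_W+\Theta\sim_{\Q,V}E,
\]
where $E$ is effective and exceptional, and $\Supp G\subset\Supp E$.

Run the MMP of Theorem \ref{birkar}. As long as its steps are $G$-trivial, they are steps over the blow-up of $\fb$. So the equality $\fb\sO_W=\sO_W(-G)$ persists, and $G$ stays nonzero. Since $G$ is eventually contracted, some step is not $G$-trivial. Replace $W$ by the model on which the first such step starts, and let $R$ be its ray. As $-G$ is nef over $V$, we have $G\cdot R<0$. Every rational curve $C$ in $R$ therefore satisfies
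\[
-(K_W+B_W)\cdot C>-\lambda G\cdot C\geq\lambda\, l(\fb)>d-1.
\]
By Theorem \ref{curves} (1), the contraction of $R$ maps a component $F$ of $G$ to a point. Write $(K_W+B_W)|_F=K_F+B_F$. Theorem \ref{curves} (2) gives
\[
F\simeq\pr^{d-1},\qquad\deg B_F<1.
\]
In particular $F$ meets no other component of $\rd{B_W}$. The fiber of $W$ over $p$ is connected and equal to $\Supp G\subset\rd{B_W}$, so it is $F$. After shrinking $V$, we have $\rd{B_W}=F$, the pair $(W,B_W)$ is plt, and $-F$ is ample over $V$. Since $a(F;V,B)>0$, the pair $(V,B)$ is klt, and $F$ is a Koll\'ar component over $p$.

Now let $d\geq3$. The extended Rees algebra of $\ord_F$ gives a flat degeneration of the pointed variety $(V,p)$ to the orbifold cone
\[
V_0=\operatorname{Spec}\bigoplus_{j\geq0}H^0(F,\rd{jL}),\qquad L:=-F|_F;
\]
see \cite[Section 2.4]{LX}. By adjunction, a prime divisor whose coefficient in $L$ has denominator $b$ has coefficient $\geq1-1/b$ in $B_F$. As $\deg B_F<1$, the fractional part of $L$ is supported in a single hyperplane $H$. So $L\sim(a/b)H$ with $a,b$ coprime and positive. The section ring of $(1/b)H$ is a polynomial ring with generators of degrees $1,b,\dots,b$. Hence $V_0=\C^d/\mu_a$ with weights $(1,b,\dots,b)$, and the action is free outside the origin.

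By Schlessinger's theorem \cite{Sch}, isolated quotient singularities of dimension $\geq3$ have only trivial deformations. Thus $(V,p)$ is isomorphic to a germ of $V_0$, and it has only trivial deformations too.
\end{proof}

By a \emph{slice} along a subvariety of codimension $d$, we mean a $d$-dimensional intersection of general very ample divisors, considered near one of the points where it meets that subvariety. An lc triple restricts to an lc triple on a slice.

\begin{corollary}\label{codim}
Let $(V,B,\fb^\lambda)$ be an lc triple with $\lambda\, l(\fb)>k-1$. Assume that the zero locus $A$ of $\fb$ lies in $\rd B$ and has codimension $\geq2$ in $V$. Then $\codim_V A\geq k+1$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{klt} applies to a slice along a component of codimension $\leq k$. But this slice is not klt at the given point, which lies in $\rd B$.
\end{proof}

The next proposition treats the case of equality. It is what makes our bounds sharp.

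\begin{proposition}\label{product}
Let $(V,B,\fb^\lambda)$ be an lc triple of dimension $k+1$ such that the zero locus of $\fb$ is a point $p$ and $\lambda\, l(\fb)>k-1$. Assume that $D:=\rd B$ contains $p$ and is the support of an effective Cartier divisor.
\begin{enumerate}
\item The pair $(V,B)$ is plt near $p$.
\item If $D$ is Cartier, then the analytic germ of $(V,D)$ at $p$ is isomorphic to that of $(D\times\C,D\times\{0\})$ at $(p,0)$.
\item We have $\sH^{k+1}_{\{p\}}(\sK_{V\setminus D\subset V})=0$. Dually, the stalk $(R^{k+1}u_*\sK_{V\setminus D})_p$ vanishes, where $u\colon V\setminus D\to V$ is the inclusion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $T$ be the normalization of $D$ and let $B_T$ be the different. By adjunction $(T,B_T,(\fb\sO_T)^\lambda)$ is lc. So $(T,B_T)$ is klt at the points over $p$. This is clear if $k=1$, and it follows from Proposition \ref{klt} if $k\geq2$. Now apply inversion of adjunction \cite[Theorem 4.9]{Kol13}. In particular, near $p$ the divisor $D$ is normal, hence irreducible and $\Q$-Cartier.

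(2) Let $t$ be a local equation of $D$. We must show that $t\colon(V,p)\to(\C,0)$ is a trivial deformation of $(D,p)$. If $k=1$, then $D$ is smooth at $p$. If $k\geq3$, we apply Proposition \ref{klt} to $D$.

Let $k=2$. On a small $\Q$-factorialization of $V$, the fiber over $p$ is finite by Corollary \ref{codim}. So $V$ is $\Q$-factorial near $p$, and we may assume that $B=D$. Let $(V',p')\to(V,p)$ be the index one cover of $K_V$, and let $D'=\{t=0\}\subset V'$. The cover is \'etale in codimension one, so our hypotheses hold on $V'$. The surface $D'$ is klt and Gorenstein. Hence it is smooth or Du Val at $p'$.

Suppose that it is singular. After a base change $t=\tau^N$, the family has a simultaneous minimal resolution $\widetilde V$ \cite[Theorem 4.28]{KM}. Let $\widetilde D$ be its central fiber. Both $\widetilde V$ and $\widetilde D$ are smooth, and $K_{\widetilde V}+\widetilde D$ is the pullback of $K_{V'}+D'$. So $(\widetilde V,\widetilde D,(\fb\sO_{\widetilde V})^\lambda)$ is lc. An exceptional curve $C\subset\widetilde D$ is a component of the zero locus of $\fb\sO_{\widetilde V}$. By Lemma \ref{order},
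\[
1<\lambda\, l(\fb)\leq\lambda\ord_C(\fb\sO_{\widetilde V})\leq a(\ord_C;\widetilde V,\widetilde D)=1,
\]
which is absurd. Thus $D'$ and $V'$ are smooth at $p'$. The covering group $\mu$ fixes $t$, so its action can be linearized with $t$ as one coordinate. Hence $(V,p)\simeq(\C^2/\mu)\times\C$, with $t$ the second projection.

(3) The two assertions are Verdier dual, and the second says that
\[
\sH^0(Ru_*IC_{V\setminus D})_p=0.
\]
Since $u$ is an affine open immersion, the functor $\sH^0(Ru_*(-))_p$ is right exact on perverse sheaves \cite[4.1.3]{BBD}. Let $\rho\colon\widehat V\to V$ be the index one cover of $D$ at $p$, with boundary $\widehat D$. It is \'etale over $V\setminus D$, so the trace $\rho_*IC_{\widehat V\setminus\widehat D}\to IC_{V\setminus D}$ is an epimorphism. We may therefore replace $V$ by $\widehat V$ and assume that $D$ is Cartier. Then (2) gives
\[
(R^*u_*\sK_{V\setminus D})_p\simeq\sH^*(\sK_D)_p\otimes H^*(\Sph^1).
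\]
The first factor lives in degrees $\leq k-1$, by the support condition for intersection complexes. So the product vanishes in degree $k+1$.
\end{proof}

\begin{corollary}\label{depth}
In Corollary \ref{codim}, assume also that $D:=\rd B$ is $\Q$-Cartier. Then $\sH^i_A(\sK_{V\setminus D\subset V})=0$ for $i\leq k+1$.
\end{corollary}

\begin{proof}
By Corollary \ref{codim} and Lemma \ref{artin}, it suffices to treat $i=k+1$ at a general point of a component of $A$ of codimension $k+1$. A slice is transversal to a Whitney stratification adapted to $D$ and $A$. So this stalk can be computed on the slice, where it vanishes by Proposition \ref{product} (3).
\end{proof}

\begin{corollary}\label{fiber}
Let $(F,B)$ be a projective lc pair with $1\leq\dim F\leq k$. Assume that $-(K_F+B)$ is ample, has degree $>k-1$ on all rational curves, and is $\Q$-linearly equivalent to an effective divisor with support $\rd B$. Then $\dim F=k$ and $IH^k_c(F\setminus\rd B)=0$.
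\end{corollary}

\begin{proof}
Let $(V,B_V)$ be the affine cone over $(F,B)$ with respect to $-m(K_F+B)$, for $m$ sufficiently divisible. Let $\fb$ be the ideal of the vertex. The exceptional divisor of its blow-up is $F$ and has log discrepancy $1/m$; see \cite[Section 3.1]{Kol13}. So $(V,B_V,\fb^{1/m})$ is lc, and $l(\fb)/m>k-1$. By assumption $\rd{B_V}$ supports an effective Cartier divisor.

Corollary \ref{codim} gives $\dim F=k$. Proposition \ref{product} (3) and the conic structure give $IH^{k+1}(V\setminus\rd{B_V})=0$. Now $V\setminus\rd{B_V}$ is a $\C^*$-bundle over the $k$-dimensional affine variety $U:=F\setminus\rd B$. The Gysin sequence
\[
IH^{k+1}(V\setminus\rd{B_V})\to IH^k(U)\to IH^{k+2}(U)=0
\]
shows that $IH^k(U)=0$. We conclude by duality.
\end{proof}

\section{Cohomology along a minimal model program}

\begin{notation}\label{setup}
Let $(X,\Delta)$ be an $n$-dimensional pair with $Z:=\Nklt(X,\Delta)\neq\emptyset$. Let $f\colon X\to S$ be a projective morphism with $f_*\sO_X=\sO_S$ and $S$ affine. Assume that $M:=-(K_X+\Delta)$ is $f$-ample and has degree $\geq\ell>0$ on all rational curves contracted by $f$. Assume also that $\Nlc(X,\Delta)$ is either empty or equal to $Z$.

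Let $h\colon X^0\to X$, $\Delta^0$ and $B^0$ be given by Theorem \ref{dlt}. Put $(N^0,c):=(\rd{B^0},0)$ in the first case, and $(N^0,c):=(\Delta^0-B^0,1)$ in the second. In both cases $\Supp N^0=\rd{B^0}=h^{-1}(Z)$. Embed $X$ in a projective space over $S$ by $mM$, for a suitable $m\geq2$. Take a general hyperplane section $H$, and put $\Theta:=H/m$ and $\Theta^0:=h^*\Theta$. Then $(X^0,B^0+\Theta^0)$ is dlt, $\Theta^0$ contains none of its lc centers, and
\[
K_{X^0}+B^0+\Theta^0\sim_\Q-cN^0.
\]
A $(-N^0)$-MMP over $S$ is thus an MMP for the klt pair $(X^0,B^0-\varepsilon N^0+\Theta^0)$, whose boundary is big over $S$. By \cite{BCHM} there is a terminating one. Fix any such program
\[
X^0\dashrightarrow X^1\dashrightarrow\dots\dashrightarrow X^r,
\]
with contractions $g_j\colon X^j\to Y^j$ for $j<r$. Either $-N^r$ is nef over $S$, or there is a Mori fiber space $g\colon X^r\to Y$ with $N^r$ ample over $Y$. Here $N^j$, $B^j$ and $\Theta^j$ denote strict transforms. We put $U^j:=X^j\setminus N^j$.
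\end{notation}

The log discrepancies of $(X^j,B^j+\Theta^j)$ do not decrease with $j$, so these pairs are lc. Since $N^j$ is $g_j$-ample, $N^{j+1}$ contains the flipped locus, or the image of the contracted divisor. Hence $U^{j+1}=U^j\setminus\Exc(g_j)$, and every $N^j$ has image $f(Z)$ in $S$.

Let $V$ be a $\Q$-factorial variety, projective over $S$ and birational to $X$. Write $A(V)$ for the indeterminacy locus of $V\dashrightarrow X$, and $\Theta_V$ for the strict transform of $\Theta$. Assume that no divisor on $V$ which is exceptional over $X$ has its center in $H$; this holds for $V=X^j$. Choose $b$ with $bm\Theta_V$ Cartier, and put $\lambda:=1/(bm)$. The forms of degree $b$ define a linear system on $V$ without fixed components, which contains $bm\Theta_V$. Its base ideal $\fb$ has zero locus $A(V)$, and the blow-up of $\fb$ is the graph of $V\dashrightarrow X$. The fibers of the graph over $V$ embed in fibers of $f$. Therefore
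\begin{equation}\label{base}
\lambda\, l(\fb)\geq\ell,\qquad v(\Theta_V)=v(\Theta)+\lambda v(\fb)\quad\text{for all }v.
\end{equation}
In particular $(X^j,B^j,\fb^\lambda)$ is lc. As $A(X^j)\subset N^j$, Corollary \ref{codim} shows that
\begin{equation}\label{codimX}
\codim A(X^j)\geq k+1\qquad\text{for every integer $k\geq1$ with }\ell>k-1.
\end{equation}
In the next two statements we allow $\ell=k-1$. This will be needed in Section \ref{border}.

\begin{lemma}\label{model}
Let $k\geq1$ be an integer with $\ell\geq k-1$. For each $j$ there is a projective birational morphism $V\to X^j$, which is an isomorphism over $U^j$, such that $A:=A(V)$ has the following properties.
\begin{enumerate}
\item The morphism $V\setminus A\to X$ maps the complement of $U^j$ into $Z$.
\item We have $\codim A\geq k+1$, and $\sH^i_A(\sK_{U^j\subset V})=0$ for $i\leq k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
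Apply Theorem \ref{dlt} to the lc pair $(X^j,B^j+\Theta^j)$, whose klt locus is $U^j$. We get a crepant $\Q$-factorial dlt pair $(V,B_V+\Theta_V)$ with $V\setminus\rd{B_V}=U^j$. Each component of $\rd{B_V}$ has log discrepancy zero for $(X^0,B^0+\Theta^0)$ as well. So its center on $X$ lies in $Z$ and not in $H$. This proves (1), and shows that \eqref{base} holds on $V$.

Since the pair is dlt, $\Theta_V$ contains no lc center. Hence $(V,B_V+(1+\delta)\Theta_V)$ is lc for some rational $\delta>0$. Then $(V,B_V,\fb^{(1+\delta)\lambda})$ is lc, and $(1+\delta)\lambda\, l(\fb)>k-1$. Now (2) follows from Corollaries \ref{codim} and \ref{depth}.
\end{proof}

\begin{proposition}\label{invariance}
Let $k\geq1$ be an integer with $\ell\geq k-1$, and let $f_j\colon U^j\to S$ be the structure morphism. Then extension by zero gives isomorphisms
\[
R^i(f_{j+1})_!\,\sK_{U^{j+1}}\simeq R^i(f_j)_!\,\sK_{U^j}\qquad\text{for } i\leq k \text{ and } j<r.
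\]
\end{proposition}

\begin{proof}
Take $V\to X^{j+1}$ and $A$ as in Lemma \ref{model}. Let $\Sigma\subset Y^j$ be the image of $A$, and put $X^\circ:=X^j\setminus g_j^{-1}(\Sigma)$.

No sequence in $U^{j+1}$ converges both to a point of $U^j$ and to a point of $V\setminus(A\cup U^{j+1})$. Indeed, its image in $X$ would converge both to a point outside $Z$ and to a point of $Z$. Since $V$ and $X^j$ are proper over $Y^j$, passing to subsequences gives two consequences.
\begin{itemize}
\item[(a)] $U^j$ and $U^{j+1}$ coincide over $Y^j\setminus\Sigma$. For if a sequence in $U^{j+1}$ converges to a point of $U^j\setminus U^{j+1}$, then it accumulates in $V$ at a point of $A$.
\item[(b)] If $C\subset U^j$ is closed in $X^j$, then $C\cap U^{j+1}$ is closed in $V\setminus A$. For a sequence in $C\cap U^{j+1}$ which converges in $V$ also accumulates at a point of $C$.
\end{itemize}

From now on we restrict all spaces over an arbitrary classical open subset of $S$. Fix an injective resolution of $\sK_{U^j}$. Its restrictions to open subsets and their extensions by zero are complexes of soft sheaves. So each group in the sequence
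\begin{multline*}
H^i(V,\sK_{U^{j+1}\subset V})\xrightarrow{\ \alpha\ }H^i(X^j,\sK_{U^j\subset X^j})\\
\xrightarrow{\ \beta\ }H^i(V\setminus A,\sK_{U^{j+1}\subset V})\xrightarrow{\ \gamma\ }H^i(X^\circ,\sK_{U^j\subset X^j})
\end{multline*}
is computed by the sections of the resolution whose support is closed in the indicated ambient space. We let $\alpha$ be extension by zero, and we let $\beta$ and $\gamma$ be restriction of sections. The last two are well defined by (b) and (a).

The composite $\beta\alpha$ is the restriction from $V$ to $V\setminus A$. It is bijective for $i\leq k$ by Lemma \ref{model} (2). The composite $\gamma\beta$ is the restriction from $X^j$ to $X^\circ$. It is injective for $i\leq k$ by Lemma \ref{artin} for $g_j$, because $n-\dim\Sigma\geq k+1$. Hence $\beta$ is bijective, and so is $\alpha$.
\end{proof}

\begin{thm}\label{vanishing}
Let $(X,\Delta)$ be a pair, let $f\colon X\to S$ be a projective morphism with $f_*\sO_X=\sO_S$, and let $k\in\Z_{>0}$. Assume that $-(K_X+\Delta)$ is $f$-ample and has degree $>k-1$ on every rational curve contracted by $f$. Put $Z:=\Nklt(X,\Delta)$ and $U:=X\setminus Z$. Let $s\in f(Z)$ and $i\leq k$.
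\begin{enumerate}
\item For $\Lambda=\Q$ we have $H^i_c(U_s,\sK_U|_{U_s})=0$. In particular, $IH^i_c(U;\Q)=0$ if $S$ is a point.
\item If $U$ is smooth, then $H_i(X_s,Z_s;\Z)=0$.
\item If $U$ is smooth, $S$ is a point and $(X,\Delta)$ is lc, then $\pi_i(X,Z)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $S$ is affine. If $(X,\Delta)$ is not lc, add to $\Delta$ a small multiple of an effective divisor which contains $Z$ and is $\Q$-linearly equivalent to $-(K_X+\Delta)$. Then $\Nlc=\Nklt=Z$. The degrees of a $\Q$-Cartier divisor form a discrete set, so we are in Notation \ref{setup} with some $\ell>k-1$.

We claim that $(R^i(f_0)_!\sK_{U^0})_s=0$ for every $\Lambda$. By Proposition \ref{invariance} we may replace $U^0$ by $U^r$. The fiber of $X^r$ over $s$ is connected and meets $N^r$. If $-N^r$ is nef over $S$, then this fiber lies in $N^r$, and the claim is trivial.

Otherwise we have the Mori fiber space $g\colon X^r\to Y$. Put $\sG:=Rg_*\sK_{U^r\subset X^r}$ and $d:=n-\dim Y$. It suffices to prove that
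\begin{equation}\label{last}
d\geq k\qquad\text{and}\qquad\sH^i(\sG)=0\quad\text{for } i\leq k.
\end{equation}
If $d>k$, this is Lemma \ref{artin}. Let $d\leq k$. By \eqref{codimX} a general fiber $F$ misses $A(X^r)$. Hence $\Theta^r|_F$ is the pullback of $\Theta$ by a nonconstant morphism from $F$ to a fiber of $f$. As $g$ is extremal, $\Theta^r$ is $g$-ample, and so it has degree $\geq\ell$ on the rational curves of $F$. The divisor $-(K_{X^r}+B^r)\sim_\Q\Theta^r+cN^r$ is $\Q$-linearly equivalent over $Y$ to a positive multiple of $N^r$. Thus Corollary \ref{fiber} applies to $(F,B^r|_F)$. It shows that $d=k$ and that the general stalk $IH^k_c(F\setminus N^r)$ of $\sH^k(\sG)$ vanishes. Lemma \ref{artin} with $\Sigma=Y$ now gives \eqref{last}, and the claim follows.

For $\Lambda=\Q$, the complex $\sK_U$ is a direct summand of $Rh_*\sK_{U^0}$ by the decomposition theorem \cite{BBD}. This proves (1). If $U$ is smooth, then $U^0=U$. So $H^i(X_s,Z_s;\Lambda)=0$ for all fields $\Lambda$ and all $i\leq k$, which proves (2). Finally, (3) follows from (2), Theorem \ref{simply} and the relative Hurewicz theorem.
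\end{proof}

\begin{example}
For $k\geq2$, the pair $(Q^k,Q^{k-1})$ has pseudoindex $k-1$, and the complement of its boundary is homotopy equivalent to the sphere $\Sph^k$. So the strict inequality in Theorem \ref{vanishing} cannot be relaxed.

Next let $X$ be the projective cone over the Segre variety $D=\pr^m\times\pr^m$, with $m\geq2$ and $D$ placed at infinity. Then $(X,D)$ is plt and $-(K_X+D)=\sO_X(m+1)$. But $b_2(X)<b_2(D)$, so $H^3(X,D;\Q)\neq0$. Thus constant coefficients cannot be used in (1).
\end{example}

\section{The first nontrivial degree}\label{border}

In this section $(X,D)$ is an $n$-dimensional log Fano manifold of pseudoindex $\iota$ with $D\neq0$. By Theorem \ref{vanishing} it is $\iota$-connected. By Theorem \ref{simply} and the Hurewicz theorem,
\begin{equation}\label{hur}
\begin{gathered}
\pi_{\iota+1}(X,D)=H_{\iota+1}(X,D;\Z),\\
H^{\iota+1}(X,D;\Lambda)=\Hom(\pi_{\iota+1}(X,D),\Lambda).
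\end{gathered}
\end{equation}

We use Notation \ref{setup} with $S$ a point, $X^0=X$, $B^0=N^0=D$ and $\ell=\iota$. We write $D^j$ for $N^j$. As in \cite[Proposition 3.3]{Fuj}, we choose a program which is also a $(K_X+D)$-MMP, for example the one with scaling of $M$. Then $\Theta^j$ is positive on every contracted ray. Since $D^r\neq0$, the program ends with a Mori fiber space $g\colon X^r\to Y$. Put $A:=A(X^r)\subset D^r$, and let $\fb$ and $\lambda$ be as in \eqref{base} for $V=X^r$.

The birational morphism $X^r\setminus A\to X$ contracts no divisor and $X$ is smooth, so it is an open immersion. In particular $X^r=X$ if $A=\emptyset$. Since $A$ is the base locus of our linear system, we also have
\begin{equation}\label{meet}
\Theta^r\cdot C>\iota\quad\text{for every rational curve $C\not\subset A$ which meets $A$}
\end{equation}
(compare \cite[Lemma 3.8]{Cas1}).

\begin{lemma}\label{codim2}
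We have $\codim A\geq\iota+2$.
\end{lemma}

\begin{proof}
For each $j<r$ there is $t_j>0$ such that $D^j-t_j\Theta^j$ is pulled back from $Y^j$. So by the negativity lemma every valuation $v$ satisfies
\[
v(D^{j+1})-v(D^j)=t_j\bigl(v(\Theta^{j+1})-v(\Theta^j)\bigr)\geq0.
\]
Together with \eqref{base}, this shows that $v(D^r)>v(D)$ if $v$ is centered in $A$.

By \eqref{codimX} we have $\codim A\geq\iota+1$. Suppose that a component $A'$ has codimension $\iota+1$. Let $(\widehat X,\widehat D)$ be the index one cover of $D^r$ near the generic point of $A'$, and let $\widehat A$ be a component of the preimage of $A'$. The variety $\widehat X\setminus\widehat D$ is \'etale over $U^r$, hence smooth. By Proposition \ref{product} (2) with $k=\iota$, a slice along $\widehat A$ is a product. Being smooth outside the boundary, it is smooth with smooth boundary. So $\widehat X$ and $\widehat D$ are smooth at the generic point of $\widehat A$.

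Let $v$ be the restriction of $\ord_{\widehat A}$ to $\C(X)$. It is integer-valued, and it satisfies $v(D^r)=1$ and $a(v;X^r,D^r)=\iota$. Since $D$ is Cartier and $v(D)<1$, we get $v(D)=0$. The pair $(X,D+\Theta)$ is klt outside $D$ and crepant to $(X^r,D^r+\Theta^r)$. Using \eqref{base} and Lemma \ref{order}, we reach the contradiction
\[
0<a(v;X,D+\Theta)=\iota-v(\Theta^r)\leq\iota-\lambda v(\fb)\leq\iota-\lambda\, l(\fb)\leq0.\qedhere
\]
\end{proof}

\begin{proposition}\label{structure}
Assume that $\pi_{\iota+1}(X,D)\neq0$. Then $X^r=X$, and for a general fiber $F$ of $g$ the pair $(F,D|_F)$ is one of
\[
\mathrm{(a)}\ (\pr^1,\mathrm{point})\text{ with }\iota=1,\qquad
\mathrm{(b)}\ (\pr^{\iota+1},Q^\iota),\qquad
\mathrm{(c)}\ (Q^{\iota+1},Q^\iota).
\]
In case $\mathrm{(a)}$, $X$ is a $\pr^1$-bundle having $D$ as a section.
\end{proposition}

\begin{proof}
Let $\sG$ and $d$ be as in \eqref{last}. We apply \eqref{hur}, Proposition \ref{invariance} with $k=\iota+1$, and \eqref{last} with $k=\iota$. For a suitable field $\Lambda$ we obtain a class
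\[
0\neq\xi\in H^{\iota+1}(X^r,D^r)=H^0(Y,\sH^{\iota+1}(\sG)).
\]
By \eqref{last} and Lemma \ref{artin} we have $d\in\{\iota,\iota+1\}$. By Lemma \ref{codim2} the general fiber $F$ misses $A$. So $F$ is a Fano manifold, $D_F:=D^r|_F$ is an ample simple normal crossing divisor, and
\[
-K_F\cdot C\geq\iota+D_F\cdot C\geq\iota+1
\]
for all rational curves $C\subset F$. Thus Theorem \ref{curves} (3) applies to $F$.

\emph{Step 1. The pair $(F,D_F)$ is in the list, and $\xi|_F\neq0$.}
Let $d=\iota+1$. Then $\xi|_F\neq0$ by Lemma \ref{artin}, so $H^d_c(F\setminus D_F)\neq0$. Either $F=\pr^d$ and $\deg D_F\leq2$, or $F=Q^d$ and $D_F$ is a hyperplane section. Apart from (b) and (c), the complement $F\setminus D_F$ is then $\A^d$ or $\C^*\times\A^{d-1}$. Both have $H^d_c=0$, as $d\geq2$.

Let $d=\iota$. Then $F=\pr^d$ and $D_F$ is a hyperplane. Let $\Sigma\subset Y$ be the union of $g(A)$, the singular locus and the locus of fibers of dimension $>d$. It has codimension $\geq2$. Over $Y\setminus\Sigma$ the morphism $g$ is a $\pr^d$-bundle by \cite[Lemma 2.12]{TF87}, and each fiber of $U^r$ is $\A^d$ or empty. So on $Y\setminus\Sigma$ the complex $\sG$ is a subsheaf of the constant sheaf, placed in degree $2\iota$. By Lemma \ref{artin}, $\xi$ is not supported in $\Sigma$. Hence $2\iota=\iota+1$ and $\xi|_F\neq0$. This is case (a).

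\emph{Step 2. We have $A=\emptyset$.}
Let $T$ be the normalization of the closure of the family of general fibers in the Chow variety of $X^r$. The supports $F_t$ of the corresponding cycles cover $X^r$. By proper base change, $\xi$ defines a section of a sheaf on $T$ with stalks $H^{\iota+1}(F_t,F_t\cap D^r)$. The support of this section is closed, and it is dense by Step 1. Hence
\begin{equation}\label{limit}
F_t\not\subset D^r\qquad\text{for all }t\in T.
\end{equation}
In each of (a), (b) and (c), any two points of $F$ are joined by a chain of at most two lines, and lines have $\Theta^r$-degree $\iota$. Since $\Theta^r$ is $g$-ample, it follows by specialization that any two points of $F_t$ are joined by a chain of rational curves of $\Theta^r$-degree $\leq\iota$. Suppose that $x\in A\cap F_t$. Join $x$ to a point of $F_t\setminus D^r$ by such a chain. Some member of the chain meets $A$ without lying in $A$, contrary to \eqref{meet}. So $A=\emptyset$ and $X^r=X$.

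\emph{Step 3. Case $\mathrm{(a)}$.}
The cycles parametrized by $T$ have $M$-degree one, so they are integral rational curves. The normalized universal family $\mathcal C\to T$ is therefore a $\pr^1$-bundle \cite[II.2.12]{Kol96}. The evaluation $e\colon\mathcal C\to X$ is an isomorphism over a dense open subset of $Y$. By \eqref{limit} the divisor $\sigma:=e^*D$ contains no fiber, so it is a section.

Suppose that $e$ is not an isomorphism. Since $X$ is smooth, $\Exc(e)$ is a divisor. It does not dominate $T$, so it is a union of fibers and meets $\sigma$. By Zariski's main theorem, $e$ contracts a curve $C$ to a point of $D$, and then $C\subset\sigma$. Consider the ruled surface obtained by pulling back $\mathcal C$ to the normalization of $C$. On it, $\sigma$ gives a section of self-intersection $e^*D\cdot C=0$. This section is contracted by the generically finite morphism induced by $e$, which contradicts the Hodge index theorem. Hence $(X,D)\simeq(\mathcal C,\sigma)$.
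\end{proof}

\begin{proposition}\label{compute}
Let $g\colon X\to Y$ be any contraction of an extremal ray whose general fiber is of type $\mathrm{(b)}$ or $\mathrm{(c)}$. Then $\pi_{\iota+1}(X,D)\neq0$ if and only if $g|_D$ is smooth in codimension one. In that case the group is $\Z$ if $\iota$ is even, or if the type is $\mathrm{(c)}$ and $g$ is smooth in codimension one. Otherwise it is $\Z/2\Z$.
\end{proposition}

\begin{proof}
Put $d:=\iota+1\geq2$. The divisor $D$ is $g$-ample.

\emph{Step 1. The fibers in codimension one.}
Assume that $\dim Y>0$, and let $X_C$ be the preimage of a general complete intersection curve $C\subset Y$. It is smooth of dimension $d+1$. The divisor $-K_{X_C}$ is ample over $C$ and has degree $\geq d$ on the rational curves in the fibers.

Suppose that a fiber is reducible. Each of its components $F_i$ is negative on some extremal ray $R_i$ over $C$, whose locus then lies in $F_i$. By Wi\'sniewski's inequality \cite{Wis}, the dimensions of this locus and of a nontrivial fiber add up to at least $(d+1)+d-1$. So $R_i$ contracts $F_i$ to a point. Two components which meet share a curve, so their rays coincide. This is absurd, since the loci differ. Thus all fibers are irreducible. They are reduced, because $X_C\to C$ has a section by Tsen's theorem.

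In type (c) put $L:=D|_{X_C}$. In type (b), Tsen's theorem gives a line bundle $L$ on $X_C$ which is $\sO(1)$ on general fibers; it is relatively ample since the fibers are integral. On every fiber, $L^d$ is $1$ in type (b) and $2$ in type (c), and $h^0(L)\geq d+L^d$ by semicontinuity. A polarized variety with these invariants is $(\pr^d,\sO(1))$, respectively a quadric hypersurface with $\sO(1)$ \cite[Chapter I]{TF90}.

So there is a smooth open set $Y^\circ\subset Y$, with complement of codimension $\geq2$, over which $g$ is a smooth $\pr^d$-fibration or a flat family of quadrics embedded by $D$. This also holds trivially if $Y$ is a point.

\emph{Step 2. Necessity.}
Let $\sR$ be the sheaf $R^d(g|_{X\setminus D})_!\Lambda$ on $Y^\circ$. By Lemma \ref{artin},
\[
H^d(X,D;\Lambda)=H^0(Y^\circ,\sR),
\]
and this group injects into the general stalk $H^d(F,D_F;\Lambda)$. Since supports are closed, a nonzero section is nonzero in every stalk.

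Suppose that $g|_D$ is not smooth over some $y\in Y^\circ$. Then $D$ contains the fiber $X_y$ or cuts out a singular quadric on it. In the first case $\sR_y=0$. In the second case, project from a singular point of $D\cap X_y$. We see that $X_y\setminus D$ is $\A^d$, or an $\A^1$-bundle over a $(d-1)$-dimensional affine local complete intersection. So again $\sR_y=H^d_c(X_y\setminus D)=0$. Hence $H^d(X,D;\Lambda)=0$ for all $\Lambda$, and $\pi_d(X,D)=0$ by \eqref{hur}.

\emph{Step 3. Sufficiency and the value of the group.}
Shrinking $Y^\circ$ in codimension two, assume that $g|_D$ is smooth over $Y^\circ$. Since $g$ is extremal of fiber type, it maps no divisor into $Y\setminus Y^\circ$. So $g^{-1}(Y^\circ)$ is simply connected, and so is $Y^\circ$.

The sheaf $\sR$ is locally constant near the points with smooth fiber. Singular fibers occur only in type (c). Near such a fiber, $X\setminus D$ has an equation $x_0^2+\dots+x_d^2=t$, and $t$ is a local coordinate on $Y$ because $X$ is smooth. The local monodromy is $x\mapsto-x$. It acts on the vanishing sphere $\Sph^d$ with degree $(-1)^{d+1}$. The vanishing cycle sequence reads
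\[
0\to\sR_{t=0}\to\sR_{t\neq0}\simeq\Lambda\to H^d(\Sph^d)\simeq\Lambda,
\]
where the last map is multiplication by the self-intersection $\pm(1+(-1)^d)$ of the sphere. So $\sR$ is locally constant here too if $d$ is odd or $\operatorname{char}\Lambda=2$.

The variety $F\setminus D_F$ is homotopy equivalent to $\mathbb{RP}^d$ in type (b), and to $\Sph^d$ in type (c). By duality, $P:=H_d(F,D_F;\Z)$ is $\Z/2\Z$ in type (b) with $d$ even, and $\Z$ otherwise. By Step 2 and \eqref{hur}, the map $P\to\pi_d(X,D)$ is surjective.

Suppose first that the type is (c), that $d$ is even, and that there is a singular fiber over $Y^\circ$. Then the monodromy shows that $\pi_d(X,D)$ is killed by $2$. It is nonzero, because $\sR$ is constant for $\Lambda=\Z/2\Z$. In all other cases $\sR$ is constant for every $\Lambda$. Then $\Hom(\pi_d(X,D),\Lambda)=\Hom(P,\Lambda)$ for every $\Lambda$, which forces $\pi_d(X,D)\simeq P$.
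\end{proof}

We can now state the full result.

\begin{thm}[Main Theorem]\label{main}
Let $(X,D)$ be a log Fano manifold of pseudoindex $\iota$ with $D\neq0$. Then $\pi_i(X,D)=0$ for $i\leq\iota$. The group $\pi_{\iota+1}(X,D)$ is zero except in the following cases.
\begin{enumerate}
\item $X$ is a $\pr^1$-bundle having $D$ as a section. Here $\iota=1$ and the group is $\Z$.
\item There is a contraction $g\colon X\to Y$ of an extremal ray, with general fiber $(\pr^{\iota+1},Q^\iota)$ or $(Q^{\iota+1},Q^\iota)$, such that $g|_D$ is smooth in codimension one. Here the group is $\Z$ if $\iota$ is even, or if the general fiber is $Q^{\iota+1}$ and $g$ is smooth in codimension one. Otherwise it is $\Z/2\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorem \ref{vanishing} (3) with Propositions \ref{structure} and \ref{compute}. In case (1), $X\setminus D$ is an $\A^1$-bundle over a compact manifold, so $H_2(X,D;\Z)\simeq\Z$ by the Thom isomorphism.
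\end{proof}

\section{Application to Picard groups}

We first pass from the whole boundary to its strata. The next statement extends \cite[Corollary 3.9]{Fuj} to all degrees.

\begin{corollary}\label{strata}
\begin{enumerate}
\item Let $(X,D)$ be a log Fano manifold of pseudoindex $\iota$. If $W\subset D$ is a nonempty union or intersection of components of $D$, then $(X,W)$ is $\iota$-connected.
\item Let $\sX$ be an snc Fano variety of pseudoindex $\iota$, and let $X_1$ be a component. Then $(\sX,X_1)$ is $\iota$-connected.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $W$ be a union of components, and put $\Delta:=D-\varepsilon(D-W)$. Its non-klt locus is $W$. For small $\varepsilon>0$ the divisor $-\frac1{2\iota}(K_X+D)+\varepsilon(D-W)$ is ample. Then $-(K_X+\Delta)$ is ample and has degree $\geq\iota-\frac12$ on rational curves, so Theorem \ref{vanishing} (3) applies. For an intersection, apply this case to each inclusion in the chain $X\supset D_1\supset D_1\cap D_2\supset\cdots$.

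(2) Number the components so that each $X_j$ with $j\geq2$ meets $X_1\cup\dots\cup X_{j-1}$, say in $W_j$. By (1) the pair $(X_j,W_j)$ is $\iota$-connected. So, up to homotopy, adding $X_j$ attaches only cells of dimension $>\iota$.
\end{proof}

\begin{corollary}\label{pic}
Let $(X,D)$ and $W$ be as in Corollary \ref{strata} $(1)$.
\begin{enumerate}
\item If $\iota\geq3$, then $\Pic(X)\to\Pic(W)$ is bijective.
\item If $\iota=2$, it is injective with torsion free cokernel. For $W=D$, the cokernel is $\Z$ in case $(2)$ of Theorem \ref{main}, and zero otherwise.
\item If $\iota=1$, the kernel of $\Pic(X)\to\Pic(D)$ is $\Z$ in case $(1)$ of Theorem \ref{main}, and zero otherwise. The torsion subgroup of the cokernel has order at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Kawamata--Viehweg vanishing theorem, $\sO_X$ and $\sO_W$ have no higher cohomology. So $\Pic=H^2(-;\Z)$ on both spaces, and we have an exact sequence
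\[
0\to H^2(X,W;\Z)\to\Pic(X)\to\Pic(W)\to H^3(X,W;\Z)\to H^3(X;\Z).
\]
By Corollary \ref{strata}, $H^i(X,W;\Z)$ vanishes for $i\leq\iota$ and equals $\Hom(\pi_{\iota+1}(X,W),\Z)$ for $i=\iota+1$. This gives (1) and the first half of (2).

Let $\iota=2$ and $W=D$. Then $H^3(X,D;\Z)$ is $\Z$ in case (2) of Theorem \ref{main}, and zero otherwise. In that case $H^3(X,D;\Q)$ injects into $H^3(F,D_F;\Q)$. The latter is a quotient of $H^2(D_F;\Q)$, so it has weight two. Hence the map to $H^3(X;\Q)$ is zero, and the cokernel is infinite cyclic.

Let $\iota=1$. In case (2) of Theorem \ref{main}, the group $\pi_2(X,D)$ is generated by a line of $F$. Since $g$ is extremal, twice this line has the same class in $H_2(X;\Q)$ as the conic $D_F$. So the group is finite, and the assertion on the kernel follows. The torsion of the cokernel embeds in the torsion of $H^3(X,D;\Z)$, which is isomorphic to that of $\pi_2(X,D)$.
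\end{proof}

\end{document}
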